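\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[left=3.5cm,right=3.5cm,top=3cm,bottom=3.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Db}{\overline{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}%
\addtocounter{footnote}{-1}\endgroup}

\title{\Large\bf EQUIVARIANT MULTIPLICITIES OF FLAG MINORS\\ VIA EIGENVECTORS}
\author{Claude}
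\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\g$ be a simply-laced simple Lie algebra and let $\Db$ be the
Baumann-Kamnitzer-Knutson morphism on $\CC[N]$. Casbi proved in types $A_n$ and
$D_4$ that $\Db$ sends each flag minor to the inverse of a product of positive
roots, and that these products satisfy monomial relations in each standard seed.
Casbi-Li extended this to all $ADE$ types. We give a short uniform proof, which
also provides the exponents of the roots and works in every finite type. The value
of $\Db$ on a flag minor is a coordinate of an eigenvector of a triangular operator,
and one conjugation shows how it changes under a simple reflection. Only basic facts
on highest weight modules are used.
\end{abstract}

\blfootnote{Keywords: flag minors, equivariant multiplicities, extremal vectors}
\blfootnote{MSC 17B10, 20G05}

\setcounter{tocdepth}{1}
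\tableofcontents

\section{Introduction}

Let $\g$ be a complex simple Lie algebra, with Weyl group $W$ and set of positive
roots $\Phi_+$, and let $N$ be the corresponding maximal unipotent group. In the
simply-laced case, the cluster structure of $\CC[N]$ has a \textit{standard seed}
for each reduced expression $\bi$ of the longest element $w_0\in W$ (see
Geiss-Leclerc-Schr\"oer \cite{GLS}). Its cluster variables $x_1,\ldots,x_d$ are called
\textit{flag minors}. Baumann-Kamnitzer-Knutson \cite{BKK} introduced an algebra morphism
$$ \Db : \CC[N] \longrightarrow \CC(\alpha_1,\ldots,\alpha_n) $$
whose values on the Mirkovi\'c-Vilonen (MV) basis are equivariant multiplicities of
MV cycles. Casbi \cite{Casbi} discovered that its values on flag minors factor
completely. Our purpose is to give an elementary proof of this result, stated below
in the notation of Section~\ref{reminders}.

\begin{thmintro}\label{main}
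Let $\g$ be simply-laced, and let $x_1,\ldots,x_d$ be the flag minors attached to any
reduced expression $\bi=(i_1,\ldots,i_d)$ of $w_0$.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item For each $j$, we have $\Db(x_j)=1/P_j$, where $P_j$ is a product of positive roots.
\item For each $j$, with the convention $P_0=1$, we have
$$ P_j\,P_{j_-}=\beta_j\prod_{\substack{l<j<l_+\\ i_l\sim i_j}}P_l . $$
\item If $j_+\le d$, the multiplicity of any positive root in $P_j$ exceeds its
multiplicity in $P_{j_+}$ by at most $1$.
\end{enumerate}
\end{thmintro}

In types $A_n$ and $D_4$, (A) and (B) form the main theorem of
\cite[Theorem~1]{Casbi}, and (C) is an auxiliary property needed in its proof. That
proof carries the three properties through cluster mutations and verifies them on one
seed. The verification uses modules over quiver Hecke algebras, Nakada's colored hook
formula \cite{Nakada} and, in type $D_4$, a computer. Casbi-Li \cite[Theorem~2]{CL}
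obtained (A) and (B) in all simply-laced types. They keep the mutation argument, and
treat the initial seed through $q$-characters of quantum affine algebras and quiver
Hecke algebras, with computer checks in type $E$.

There is also a geometric approach, suggested in the introduction of \cite{CL}: use the
geometric Satake correspondence and \cite[Corollary~10.6]{BKK} to express $\Db(x_j)$
through the tangent weights of an MV cycle at a smooth point. Leroux-Lapierre discusses
the case of dominant minuscule elements from this point of view in the example closing
\cite[Section~2]{LL}.

We use none of these tools. We deduce Theorem~\ref{main} from an explicit formula for
the minors $D(\mu,\lambda)$, of which the flag minors are special cases.

\begin{thmintro}\label{formula}
Let $\g$ be of any finite type, let $\lambda$ be a dominant integral weight and let
$\mu\in W\lambda$. Then
$$ \Db\big(D(\mu,\lambda)\big)=\frac1{P(\mu)},\qquad\text{where}\quad
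P(\mu):=\prod_{\beta\in\Phi_+}\beta^{\,\max(0,\,-\langle\beta^\vee,\mu\rangle)} . $$
\end{thmintro}

The geometric approach leads one to expect such a formula; our contribution is its
proof, which goes as follows. Let $t$ be a generic element of the Cartan subalgebra and
let $e$ be the sum of the Chevalley generators $e_i$. The sum defining
$\Db(D(\mu,\lambda))$, evaluated at $t$, is the highest weight coordinate of an
eigenvector of $t-e$. The operator $\exp(\alpha_i(t)f_i)$ conjugates $s_it-e$ into
$t-e$ and leaves that coordinate unchanged. This relates $\mu$ to $s_i\mu$, and the
formula follows by induction.

Both ingredients have antecedents. The eigenvector is a form of the description of $\Db$
in \cite[Proposition~8.4]{BKK} by the element of $N$ conjugating $t$ to $t+e$, an element
familiar from Kostant's work on the Toda lattice \cite{Kostant}. The behaviour of this
element under $W$ is what Baumann-Kamnitzer-Knutson use to prove Muthiah's conjecture on
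zero weight spaces; we apply the same symmetry to extremal weight spaces instead.
Conjugations of this kind also underlie the birational Weyl group actions of
Noumi-Yamada \cite{NY}. The two facts we need are proved directly below.

\bigskip

Section~\ref{reminders} recalls the definitions. Theorem~\ref{formula} is proved in
Section~\ref{propag} and Theorem~\ref{main} in Section~\ref{relations}.
Section~\ref{hook}, which is not needed for these proofs, recovers Nakada's formula as a
special case.

\section{Flag minors and the map $\Db$}\label{reminders}

Here we set up the notation and write out the sum that has to be computed.

\subsection{Extremal vectors and flag minors}

Let $\mathfrak t\subset\g$ be a Cartan subalgebra and let $e_i,f_i,h_i$, for
$i\in I=\{1,\ldots,n\}$, be Chevalley generators, so that $[e_i,f_p]=\delta_{ip}h_i$. We
denote the simple roots, fundamental weights and simple reflections by $\alpha_i$,
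$\omega_i$ and $s_i$, and the coroot of a root $\beta$ by $\beta^\vee$. We write $i\sim p$
for adjacent vertices of the Dynkin diagram.

Fix a dominant integral weight $\lambda$. Let $V$ be the simple $\g$-module of highest
weight $\lambda$, with highest weight vector $v_\lambda$. The component of weight $\nu$ of
a vector $u\in V$ is written $u_\nu$, and the linear form $v_\lambda^*$ is defined by
$u_\lambda=v_\lambda^*(u)\,v_\lambda$. For $\mu\in W\lambda$, the weight space $V_\mu$ is
the line spanned by the usual \textit{extremal vector} $v_\mu$ (see for instance
\cite{GLS}). Whenever $m:=\langle h_i,\mu\rangle\ge0$, one has
\begin{equation}\label{extremal}
v_{s_i\mu}=\frac{f_i^m}{m!}\,v_\mu\qquad\text{and}\qquad
V_{\mu+k\alpha_i}=0\quad\text{for all $k\ge1$.}
\end{equation}
The first equality is the normalization of the extremal vectors. The second holds because
$\mu+k\alpha_i$ is longer than $\lambda$, while no weight of $V$ is. The minor
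$D(\mu,\lambda)\in\CC[N]$ is the function $y\mapsto v_\lambda^*(y\,v_\mu)$.

Given a reduced expression $\bi=(i_1,\ldots,i_d)$ of $w_0$ and $1\le j\le d$, put
$$ \beta_j:=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}\in\Phi_+,\qquad
\mu_j:=s_{i_1}\cdots s_{i_j}\omega_{i_j},\qquad x_j:=D(\mu_j,\omega_{i_j}). $$
The $x_j$ are the flag minors attached to $\bi$. We let $j_-$ and $j_+$ be the previous
and the next position of the letter $i_j$ in $\bi$, with $j_-=0$ or $j_+=d+1$ when there
is none.

\subsection{The map $\Db$}

We view $\CC(\alpha_1,\ldots,\alpha_n)$ as the field of rational functions on
$\mathfrak t$, with its action of $W$. For a word $\bj=(j_1,\ldots,j_r)$ in the alphabet
$I$, let
$$ \Db_{\bj}:=\prod_{k=1}^r\frac1{\alpha_{j_1}+\cdots+\alpha_{j_k}} , $$
which is $1$ for the empty word. The map $\Db$ is the sum over all words of $\Db_\bj$
times the pairing with the corresponding monomial in the $e_i$. On a minor, its value is
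therefore the finite sum
\begin{equation}\label{defD}
F_\mu:=\Db\big(D(\mu,\lambda)\big)
=\sum_{\bj}\Db_{\bj}\;v_\lambda^*(e_{j_r}\cdots e_{j_1}v_\mu).
\end{equation}
We need nothing about $\Db$ beyond this expression.

\begin{rk}
In \eqref{defD} a word lists the operators in the order in which they act. This is the
convention of \cite[Section~5.1]{Casbi}, where the coefficient of $\Db_\bj$ is the
dimension of the $\bj$-weight space of a module over a quiver Hecke algebra; the
dictionary is spelled out in \cite[Section~2.3]{LL}. For example, if $1\sim3$ and
$\lambda=\omega_3$, then $v_{s_1s_3\lambda}=f_1f_3v_\lambda$, only the word $(1,3)$
contributes, and $F_{s_1s_3\lambda}=1/(\alpha_1(\alpha_1+\alpha_3))$, as in \cite{Casbi}.
The map of \cite{BKK} differs from this one by the substitution
$\alpha_i\mapsto-\alpha_i$.
\end{rk}

\section{Propagation under simple reflections}\label{propag}

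We now prove Theorem~\ref{formula}. Put $e:=\sum_{i\in I}e_i$. Call $t\in\mathfrak t$
\textit{generic} if no nonzero element of the root lattice vanishes at $t$. The generic
elements form a dense $W$-stable subset of $\mathfrak t$. For $t$ generic and
$\mu\in W\lambda$, consider the vector
$$ u(t,\mu):=\sum_{\bj}\Db_\bj(t)\;e_{j_r}\cdots e_{j_1}v_\mu\ \in V. $$
It is the sum of $v_\mu$ and of vectors of weights higher than $\mu$, and by \eqref{defD}
we have $v_\lambda^*(u(t,\mu))=F_\mu(t)$.

\begin{lem}\label{eigen}
The eigenspace of $t-e$ in $V$ for the eigenvalue $\mu(t)$ is the line spanned by
$u(t,\mu)$.
\end{lem}

\begin{proof}
The operator $t-\mu(t)$ kills the term of the empty word. It multiplies the term of any
other word $\bj$ by $(\alpha_{j_1}+\cdots+\alpha_{j_r})(t)$, which turns $\Db_\bj(t)$ into
$\Db_{(j_1,\ldots,j_{r-1})}(t)$. Summing over $\bj$ gives
$(t-\mu(t))\,u(t,\mu)=e\,u(t,\mu)$, so $u(t,\mu)$ lies in the eigenspace.

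In a weight basis ordered by height, $t-e$ is triangular, with the same diagonal as $t$.
Since $t$ is generic and $\dim V_\mu=1$, the entry $\mu(t)$ occurs only once on this
diagonal. Hence it is a simple eigenvalue.
\end{proof}

\begin{prop}\label{step}
Let $\mu\in W\lambda$ and $i\in I$ satisfy $m:=\langle h_i,\mu\rangle\ge0$. Then
$$ F_{s_i\mu}=\alpha_i^{-m}\,s_i(F_\mu). $$
\end{prop}

\begin{proof}
Take $t$ generic, and put $a:=\alpha_i(t)$ and $g:=\exp(af_i)\in GL(V)$. We have
$s_it=t-ah_i$, and the successive brackets of $f_i$ with $s_it-e$ are $h_i-af_i$, then
$2f_i$, then $0$. Therefore
$$ g\,(s_it-e)\,g^{-1}=(s_it-e)+a(h_i-af_i)+a^2f_i=t-e . $$
It follows that $g\,u(s_it,\mu)$ is an eigenvector of $t-e$ for the eigenvalue
$\mu(s_it)=(s_i\mu)(t)$. By Lemma~\ref{eigen}, there is a scalar $c$ such that
\begin{equation}\label{prop}
g\,u(s_it,\mu)=c\;u(t,s_i\mu).
\end{equation}

To find $c$, compare the components of weight $s_i\mu=\mu-m\alpha_i$:
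$$ \sum_{k\ge0}\frac{a^kf_i^k}{k!}\;u(s_it,\mu)_{\mu+(k-m)\alpha_i}=c\,v_{s_i\mu}. $$
The terms with $k<m$ vanish because $u(s_it,\mu)$ has no component of weight lower than
$\mu$. By \eqref{extremal}, the terms with $k>m$ vanish too, and the term $k=m$ is
$a^mv_{s_i\mu}$. Thus $c=a^m$.

Now apply $v_\lambda^*$ to \eqref{prop}. As $f_i$ lowers weights, we have
$v_\lambda^*\circ g=v_\lambda^*$, and we obtain
$F_\mu(s_it)=\alpha_i(t)^m\,F_{s_i\mu}(t)$. This holds on a dense set, hence as an
identity of rational functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
Let $m=\langle h_i,\mu\rangle\ge0$. The root $\alpha_i$ has exponent $0$ in $P(\mu)$ and
exponent $m$ in $P(s_i\mu)$. The other positive roots are permuted by $s_i$, and
$\langle(s_i\beta)^\vee,s_i\mu\rangle=\langle\beta^\vee,\mu\rangle$. Hence
$P(s_i\mu)=\alpha_i^m\,s_i(P(\mu))$. So $1/P(\mu)$ obeys the recursion of
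Proposition~\ref{step}, and it has the same initial value $1/P(\lambda)=1=F_\lambda$.

Every element of $W\lambda$ is reached from $\lambda$ by such steps. Indeed, if
$\nu\in W\lambda$ differs from $\lambda$, then $\langle h_i,\nu\rangle<0$ for some $i$, and
$\mu=s_i\nu$ is higher than $\nu$ and satisfies $\langle h_i,\mu\rangle>0$.
\end{proof}

\section{Relations in a standard seed}\label{relations}

Throughout this section $\g$ is simply-laced. We read Theorem~\ref{main} off from the
exponents in $P(\mu)$.

\begin{proof}[Proof of Theorem~\ref{main}]
Property (A) is Theorem~\ref{formula}, with $P_j=P(\mu_j)$.

\smallskip

\textbf{Property (B).} Fix $j$, and put $i:=i_j$ and $w:=s_{i_1}\cdots s_{i_{j-1}}$, so
that $\beta_j=w\alpha_i$ and $\mu_j=ws_i\omega_i$. Let $p\in I$, and recall that
$s_q\omega_p=\omega_p$ for $q\ne p$. If $l$ is the last position of $p$ before $j$, then
$w\omega_p=\mu_l$. If there is no such position, then $w\omega_p=\omega_p$ and
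$P(w\omega_p)=1$. So (B) is the identity
$$ P(ws_i\omega_i)\,P(w\omega_i)=\beta_j\prod_{p\sim i}P(w\omega_p). $$
We compare the exponents of a positive root $\beta$ on the two sides. With
$\gamma:=w^{-1}\beta$, the exponent of $\beta$ in $P(w\nu)$ is
$\max(0,-\langle\gamma^\vee,\nu\rangle)$.

If $\beta=\beta_j$, then $\gamma=\alpha_i$. Its coroot pairs with $s_i\omega_i$, $\omega_i$
and $\omega_p$ ($p\sim i$) to give $-1$, $1$ and $0$ respectively. Both exponents are
then $1$.

If $\beta\ne\beta_j$, then $\gamma\ne\pm\alpha_i$, so the roots $\gamma$ and $s_i\gamma$
have the same sign. If both are positive, then $\gamma^\vee$ pairs nonnegatively with
$s_i\omega_i$ and with every fundamental weight, and both exponents are $0$. If both are
negative, all these pairings are nonpositive. The two exponents are then the pairings of
$-\gamma^\vee$ with the two sides of the equality
\begin{equation}\label{weights}
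s_i\omega_i+\omega_i=2\omega_i-\alpha_i=\sum_{p\sim i}\omega_p ,
\end{equation}
so they agree.

\smallskip

\textbf{Property (C).} With $w$ and $i$ taken at the position $j_+$, we have
$\mu_{j_+}=w\omega_i-w\alpha_i=\mu_j-\beta_{j_+}$. In a simply-laced root system, two
positive roots have pairing at least $-1$. Hence
$-\langle\beta^\vee,\mu_{j_+}\rangle\ge-\langle\beta^\vee,\mu_j\rangle-1$ for every
$\beta\in\Phi_+$, and (C) follows.
\end{proof}

\begin{rk}
In an arbitrary finite type, the right-hand side of \eqref{weights} becomes
$-\sum_{p\sim i}\langle h_p,\alpha_i\rangle\,\omega_p$. The same proof then gives (A), and
gives (B) with each factor $P_l$ of the product raised to the power
$-\langle h_{i_l},\alpha_{i_j}\rangle$.
\end{rk}

\begin{ex}
Take $\g$ of type $D_4$ with trivalent vertex $3$, and the word
$\bi=(1,3,2,4,3,1,4,3,2,4,3,4)$. The three flag minors that require a separate
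computation in \cite[Section~8]{Casbi} have weights
$$ \mu_5=-\alpha_1,\qquad \mu_8=-(\alpha_1+\alpha_2+\alpha_3),\qquad \mu_{11}=-\omega_3 . $$
For instance, the exponent of $\beta$ in $P_{11}$ is the coefficient of $\alpha_3$ in
$\beta$, so that
$$ P_{11}=(\alpha_1+\alpha_2+2\alpha_3+\alpha_4)^2
\prod_{J\subset\{1,2,4\}}\Big(\alpha_3+\sum_{p\in J}\alpha_p\Big). $$
This is the value found there by computer.
\end{ex}

\section{Colored hook formulas}\label{hook}

We close by showing that Nakada's formula, an input of the proof in \cite{Casbi}, is the
case of Theorem~\ref{formula} in which all the exponents are at most $1$ for the following
reason. Write $\Red(w)$ for the set of reduced expressions of $w\in W$, and put
$\Phi_+^w:=\Phi_+\cap w(-\Phi_+)$. The element $w$ is called
\textit{$\lambda$-minuscule} if
$\langle h_{j_k},s_{j_{k+1}}\cdots s_{j_r}\lambda\rangle=1$ for all
$(j_1,\ldots,j_r)\in\Red(w)$ and all $k$. This says that
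$\langle\beta^\vee,w\lambda\rangle=-1$ for every $\beta\in\Phi_+^w$.

\begin{cor}[{Nakada \cite[Corollary~7.2]{Nakada}}]
If $\lambda$ is dominant and $w$ is $\lambda$-minuscule, then
$$ \sum_{\bj\in\Red(w)}\Db_\bj=\prod_{\beta\in\Phi_+^w}\frac1\beta . $$
\end{cor}

\begin{proof}
The positive roots outside $\Phi_+^w$ pair nonnegatively with $w\lambda$, so the
right-hand side is $1/P(w\lambda)$. If $s_iw$ is longer than $w$, then
$\langle h_i,w\lambda\rangle\ge0$, and $e_iv_{w\lambda}=0$ by \eqref{extremal}. Otherwise
$s_iw$ is $\lambda$-minuscule and $\langle h_i,s_iw\lambda\rangle=1$, so
$e_iv_{w\lambda}=e_if_iv_{s_iw\lambda}=v_{s_iw\lambda}$. By induction on the length of
$w$, the coefficient of $\Db_\bj$ in \eqref{defD} for $\mu=w\lambda$ is $1$ if
$\bj\in\Red(w)$ and $0$ otherwise. The left-hand side is thus $F_{w\lambda}$, and
Theorem~\ref{formula} applies.
\end{proof}

\end{document}
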